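# Efficiency of Auto-bidding with User Costs and No Value Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mechanisms for value-maximizing auto-bidders when showing an ad imposes a cost on the user, so that welfare is advertiser value minus user cost. The price of anarchy (PoA) of VCG is unbounded in this setting, and the known repairs use cost multipliers tuned to the advertisers' values. We ask whether the PoA can be bounded without any information about values. First, we show that it cannot if queries are auctioned separately, or if the mechanism announces none of its randomness before bidding. Our main result is that one announced coin flip suffices once queries are linked. A first price auction that restricts each bidder's total user cost to a random geometric grid has PoA at most $8+\varepsilon$ over pure equilibria, for any number of bidders and with budgets. For one bidder, we show that the optimal PoA is exactly $2$. Finally, for bidders without budgets, we give a dominant-strategy mechanism with approximation ratio $O((\log\log m)^2)$ for $m$ queries, whenever the optimum exceeds an arbitrarily small threshold.

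## 1 Introduction

An auto-bidder maximizes the total value of the queries it wins, subject to a return-on-spend (ROS) constraint and possibly a budget. The ROS constraint says that total payment may not exceed total value. When welfare counts only advertiser value, the standard auctions keep half of the optimum in every equilibrium [2, 6, 13]. Platforms also care about their users, who bear a cost when an irrelevant ad is shown. With quasi-linear bidders this is easy to handle: subtract the user cost from each bid and add it to the winner's price [1].

Deng et al. [5] showed that this fails for auto-bidders. Consider one bidder, one query of value $1$ and user cost $0$, and many queries of value $1-\delta$ and user cost $1$. If each query is priced at its cost, the bidder uses the surplus from the first query to buy $1/\delta$ of the others. The welfare is $0$, while the optimum is $1$.

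Deng et al. also proved that VCG with suitably inflated costs obtains $1/2$ of the optimum with one multiplier per query, and $1/4$ with one multiplier per bidder. These multipliers depend on the values, which are the advertisers' private information. To our knowledge, no bounded guarantee was known for a mechanism that sees only costs and bids. This leads to the following questions.

- Can a mechanism with no information about values have bounded PoA under user costs?
- If so, can it auction the queries separately, and what kind of randomness does it need?
- What can be guaranteed in dominant strategies?

### 1.1 Our contributions

Table 1 summarizes our results. We distinguish two kinds of randomness. An *announced coin* is drawn before bidding, and bidders must meet their constraints for each of its outcomes. All other randomness is averaged in the constraints, as is usual in auto-bidding.

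We begin with two impossibility results, both for a single bidder. Theorem 3.1 shows that the PoA is unbounded whenever queries are auctioned separately, even with an announced coin. This covers VCG and the first price auction with any cost multipliers, reserves or boosts that do not depend on values. Theorem 3.2 shows that the PoA of every mechanism without an announced coin is unbounded.

Next, we show that a constant is possible when both restrictions are dropped. Among bundles of equal user cost, the one with the most value also has the most welfare. So the harm in the example comes from the bidder's freedom to tune its total cost until its surplus vanishes. We remove this freedom by requiring the total cost to be a power of two, with an announced coin deciding whether the exponent is even or odd. Theorem 4.1 bounds the PoA of the resulting auction by $8+\varepsilon$ against the optimal randomized allocation.

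Theorem 4.1 concerns pure equilibria, and we do not prove that they always exist. Our remaining results have no such condition. Theorems 5.1 and 5.2 show that the optimal PoA for one bidder is exactly $2$. Theorem 5.3 gives a dominant-strategy mechanism for any number of bidders.

**Table 1.** Efficiency with user costs and no value information.

| Setting | LB | UB |
|---|---|---|
| Separate auctions, any randomness | $\infty$ (Thm 3.1) | – |
| Any mechanism, no announced coin | $\infty$ (Thm 3.2) | – |
| Announced coin, $n$ bidders, pure equilibria | $2$ (Thm 5.1) | $8+\varepsilon$ (Thm 4.1) |
| Announced coin, one bidder | $2$ (Thm 5.1) | $2$ (Thm 5.2) |
| Announced coin, dominant strategies, no budgets | – | $O((\log\log m)^2)$ (Thm 5.3) |

### 1.2 Related works

Aggarwal et al. [2] introduced the auto-bidding model and proved a PoA of $2$ for truthful auctions. The same bound holds for the first price auction with ROS constraints [6, 13], and for VCG and GSP in sponsored shopping [9]. None of these works has user costs. Abrams and Schwarz [1] studied user costs for quasi-linear bidders. The closest work to ours is that of Deng et al. [5], and we add budgets to their model through liquid welfare [8].

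Several of our tools come from earlier work.

- Quasi-proportional allocation was studied by Mirrokni et al. [15]. Liaw et al. [14] used it with a large exponent to compete with the optimal randomized allocation under budgets. Lemma 4.2 uses their lower bound on spend.
- Randomly shifted geometric grids are standard in online and approximation algorithms [11, 12]. Here the grid restricts the bidders' choices.
- In Lemma 4.4, a bidder deviates using its bundle from the other outcome of the coin. This resembles the resampling argument for Bayesian games [16].
- Section 5.2 combines our grid with random sampling [7], the revenue-plus-utility analysis of posted prices [10], and the price learning of Assadi and Singla [4] and Assadi et al. [3]. Those works assume quasi-linear bidders.

## 2 Preliminaries

There is a set $A$ of $n$ bidders and a set $Q$ of $m$ queries. Bidder $i$ has a budget $B_i\in(0,\infty]$ and a value $v_{i,j}\ge0$ for query $j$. Showing its ad on query $j$ has user cost $c_{i,j}\ge0$. Costs are public, while values and budgets are unknown to the mechanism.

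A *bundle* is a vector $x\in[0,1]^Q$ of winning probabilities. We write $v_i(x)=\sum_j v_{i,j}x_j$ and $c_i(x)=\sum_j c_{i,j}x_j$. The *net value* of a bundle is
$$w_i(x)=\min\{B_i,v_i(x)\}-c_i(x).$$
An *allocation* consists of bundles $(x_i)_{i\in A}$ with $\sum_i x_{i,j}\le1$ for all $j$. Its welfare is $W=\sum_i w_i(x_i)$, and $\mathrm{OPT}$ is the maximum welfare of an allocation. Without budgets, this is the objective of [5].

We use two properties of $w_i$. It is concave with $w_i(0)=0$, so
$$w_i(\lambda x+\mu y)\ge\lambda w_i(x)+\mu w_i(y)\qquad\text{if }\lambda,\mu\ge0\text{ and }\lambda+\mu\le1.\tag{1}$$
Also, directly from the definition,
$$w_i(x)\ge w_i(y)\qquad\text{if }v_i(x)\ge v_i(y)\text{ and }c_i(x)\le c_i(y).\tag{2}$$

### 2.1 Mechanisms

A mechanism sees $A$, $Q$ and the costs. It may first draw and announce a random variable $\omega$, which we call the coin. Each bidder then chooses an action. The mechanism returns an allocation and expected payments $p_i\ge0$. A bidder can always abstain, in which case it receives and pays nothing.

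A mechanism is *separable* if, for each $\omega$, an action consists of one message per query, and the allocation and payments on a query depend only on the messages for that query. A bidder may then abstain on each query separately. The auctions may differ across queries and may depend on all public data.

### 2.2 Equilibrium

An outcome is *feasible* for bidder $i$ if $p_i\le\min\{B_i,v_i(x_i)\}$. Given $\omega$, a profile of actions is a (pure) *equilibrium* if two conditions hold for each bidder $i$:

1. The outcome is feasible for $i$.
2. No unilateral deviation gives $i$ a feasible outcome of strictly higher value $v_i$.

A mechanism has PoA at most $C$ if $\mathbb E_\omega[W]\ge\mathrm{OPT}/C$ for every instance and every choice of an equilibrium for each $\omega$. Our lower bounds rule out even a weaker property. Call a mechanism *$\rho$-efficient* on an instance if *some* choice of an equilibrium for each $\omega$ has $\mathbb E_\omega[W]\ge\rho\cdot\mathrm{OPT}$.

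With one bidder and fixed $\omega$, a mechanism is a menu of options $(x,p)$. An equilibrium is then a feasible option of maximum value.

## 3 Separate Auctions and Hidden Randomness

In this section, we show that a mechanism with bounded PoA must link the queries and must announce some randomness. All instances have one bidder and no budget, so we drop the index $i$.

**Theorem 3.1.** *For every $\rho>0$ there is an $m$ such that no separable mechanism is $\rho$-efficient on all instances with one bidder and $m$ queries of user cost $1$.*

*Proof.* Fix $0<\varepsilon<\min\{1/2,\rho/16\}$ and $m\ge\varepsilon^{-5}$. Suppose that a separable mechanism is $\rho$-efficient on all these instances. Given $\omega$, it offers a menu $M_j\ni(0,0)$ of pairs $(x,p)$ on each query $j$.

First, almost surely every option satisfies $p\ge x$. Otherwise there is a $\theta\in(0,1)$ such that, with positive probability, some option has $x>0$ and $p\le(1-\theta)x$. Let all values be $1-\theta$. Then welfare is never positive, and it is negative whenever such an option exists. This contradicts $\mathbb E[W]\ge\rho\cdot\mathrm{OPT}=0$.

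For $\lambda\ge0$, define
$$\xi_j(\lambda)=\sup\{x:(x,p)\in M_j,\ p\le(1+\lambda)x\},\qquad X(\lambda)=\frac1m\sum_j\xi_j(\lambda).$$
The function $\mathbb E_\omega X$ is nondecreasing and takes values in $[0,1]$. Hence there is a $k\ge0$ such that $\lambda'=\varepsilon^{2k}$ and $\lambda=\varepsilon^{2k+2}$ satisfy
$$\mathbb E_\omega[X(\lambda')-X(\lambda)]\le\varepsilon.\tag{3}$$

Let $\mu=\varepsilon\lambda'$, so that $\lambda=\varepsilon\mu$ and $\mu\le\varepsilon$. We draw a random instance with $v_j=1+\mu\chi_j$. The signs $\chi_j\in\{-1,1\}$ are independent and equal $1$ with probability $1/2+\varepsilon$. Then $\mathbb E[\mathrm{OPT}]\ge\mu m/2$.

Fix $\omega$. Let $T$ be the total quantity bought in equilibrium, and let $T^+$ be the quantity bought on queries with $\chi_j=1$. Then $W=\mu(2T^+-T)$. We bound the two quantities in turn.

*The total quantity is large.* On each query, fix an option $(x^0_j,p^0_j)$ with $p^0_j\le(1+\lambda)x^0_j$ and $x_j^0\ge\xi_j(\lambda)-\varepsilon$. Let $T_0=\sum_jx_j^0$. Taking all these options is feasible if $\sum_j\chi_jx_j^0\ge\varepsilon T_0$, and it then gives value at least $T_0$.

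The sum $\sum_j\chi_jx_j^0$ has mean $2\varepsilon T_0$ and variance at most $m$. If $T_0\ge\varepsilon m$, Chebyshev's inequality shows that the condition fails with probability at most $1/(\varepsilon^4m)\le\varepsilon$. When it holds, $(1+\mu)T\ge T_0$, so $T\ge T_0-\varepsilon m$. If $T_0<\varepsilon m$, the last inequality is trivial. Therefore
$$\mathbb E[T\mid\omega]\ge T_0-2\varepsilon m\ge m(X(\lambda)-3\varepsilon).$$

*The profitable quantity is small.* By feasibility, the chosen options satisfy $\sum_j(p_j-x_j)\le\mu m$, and each term is nonnegative. So the options with $p_j>(1+\lambda')x_j$ have total quantity at most $\mu m/\lambda'=\varepsilon m$. Every other chosen option has $x_j\le\xi_j(\lambda')$. Therefore
$$\mathbb E[T^+\mid\omega]\le(1/2+\varepsilon)mX(\lambda')+\varepsilon m\le m(X(\lambda')/2+2\varepsilon).$$

Combining the two bounds with (3) gives
$$\mathbb E[W]\le8\varepsilon\mu m\le16\varepsilon\,\mathbb E[\mathrm{OPT}]<\rho\,\mathbb E[\mathrm{OPT}],$$
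a contradiction. ∎

The next theorem allows arbitrary links between queries and arbitrary lotteries.

**Theorem 3.2.** *For every $\rho\in(0,1]$, no mechanism without an announced coin is $\rho$-efficient on all instances with one bidder and two queries of user costs $0$ and $1$.*

*Proof.* Suppose otherwise. The mechanism is a single menu of options $(x,y,p)$, where $x$ and $y$ are the probabilities of the two queries. Let $\varepsilon=\rho^2/16$, $K=\lfloor2/\rho\rfloor+1$ and $g_k=\varepsilon^{K+1-k}$. For $k=0,\dots,K$, we find an option $(x_k,y_k,p_k)$ with
$$p_k\le y_k+2g_k,\qquad y_k\ge\rho-2\sum_{l=1}^kg_l,\qquad x_k\ge k\rho/2.\tag{4}$$
This is impossible, since it gives $x_K>1$. Note that $2\sum_{l=1}^Kg_l\le4\varepsilon\le\rho/2$, so (4) implies $y_k\ge\rho/2$.

For $k=0$, take the values $(0,1+g_0)$. An equilibrium with welfare at least $\rho g_0$ satisfies (4).

For $k\ge1$, take the values $(g_k,1-\delta)$, where
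$$\delta=\frac{g_kx_{k-1}-2g_{k-1}}{y_{k-1}}.$$
We have $-g_k\le\delta\le1$, so the values are nonnegative and $g_k\le\mathrm{OPT}\le2g_k$. The previous option now has value exactly $y_{k-1}+2g_{k-1}$, so it is feasible.

Let $(x_k,y_k,p_k)$ be an equilibrium whose welfare $W=g_kx_k-\delta y_k$ lies in $[\rho g_k,2g_k]$. Its value is $y_k+W$. Feasibility gives $p_k\le y_k+2g_k$. Comparing its value with that of the previous option gives $y_k\ge y_{k-1}-2g_k$. Hence $1-4\varepsilon/\rho\le y_k/y_{k-1}\le2/\rho$, and
$$x_k\ge\rho+\frac{\delta y_k}{g_k}=\rho+(x_{k-1}-2\varepsilon)\frac{y_k}{y_{k-1}}\ge x_{k-1}+\rho-\frac{8\varepsilon}{\rho}=x_{k-1}+\frac\rho2.$$
This proves (4) for $k$. ∎

## 4 Grid First Price Auction

In this section, we prove our main result. The *grid first price auction* $\mathrm{gFPA}(\alpha)$ has a parameter $\alpha\ge1$ and runs as follows.

- The mechanism announces a fair coin $\omega\in\{0,1\}$. Let
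$$G_\omega=\{0\}\cup\{2^k:k\in\mathbb Z,\ k\equiv\omega\pmod 2\}.$$
- Each bidder $i$ submits bids $b_{i,j}\ge0$ and an *order*, which is a bundle $y_i$ with $c_i(y_i)\in G_\omega$.
- Bidder $i$ obtains the share $z_{i,j}=b_{i,j}^\alpha/\sum_kb_{k,j}^\alpha$ of query $j$. All shares of a query are zero if all bids on it are zero.
- Bidder $i$ receives $x_i=y_i$ if $y_{i,j}\le z_{i,j}$ for all $j$, and $x_i=0$ otherwise. It pays $c_i(x_i)$ plus the *premium* $\sum_jb_{i,j}z_{i,j}$.

**Theorem 4.1.** *For every $\delta\in(0,1/2)$, the PoA of $\mathrm{gFPA}(\alpha)$ with user costs, ROS constraints and budgets is at most*
$$\frac{4\left(1+(n/\delta)^{1/\alpha}\right)}{1-2\delta}.$$
*In particular, for every $\varepsilon>0$ it is at most $8+\varepsilon$ once $\alpha\ge C_\varepsilon\log(2n)$, where $C_\varepsilon$ depends only on $\varepsilon$.*

*Proof.* Fix an equilibrium for each outcome $\omega$ of the coin. Let $x_i^\omega$ be the bundle of bidder $i$, and let $W^\omega$ be the welfare. Let $P_j^\omega=\sum_ib_{i,j}z_{i,j}$ be the total premium on query $j$, and write $P^\omega(y)=\sum_jP_j^\omega y_j$ for a bundle $y$.

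Feasibility says that $w_i(x_i^\omega)$ is at least the premium of bidder $i$. Thus
$$w_i(x_i^\omega)\ge0\qquad\text{and}\qquad\sum_jP_j^\omega\le W^\omega.\tag{5}$$
Let $\kappa=(n/\delta)^{1/\alpha}$. We first bound the cost of obtaining given shares.

**Lemma 4.2.** *Let $y\in[0,1-\delta]^Q$ and $\eta>0$. In the equilibrium for $\omega$, any bidder can deviate to obtain shares at least $y$ for a premium of at most $\kappa P^\omega(y)+\eta$.*

*Proof.* Fix a query $j$ and let $\|b\|=(\sum_kb_{k,j}^\alpha)^{1/\alpha}$. If $\|b\|>0$, the power mean inequality gives
$$P_j^\omega=\frac{\sum_kb_{k,j}^{\alpha+1}}{\|b\|^\alpha}\ge n^{-1/\alpha}\|b\|.$$
Let $N\le\|b\|$ be the same norm of the other bidders' bids. If $N>0$, the bid $N(y_j/(1-y_j))^{1/\alpha}$ obtains exactly the share $y_j$. Its premium is at most $y_j\delta^{-1/\alpha}N\le\kappa P_j^\omega y_j$. If $N=0$, the bid $\eta/m$ obtains the whole query. ∎

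The next lemma is the only place where we use that bidders maximize value.

**Lemma 4.3.** *Let $y\in[0,1-\delta]^Q$ satisfy $c_i(y)\in G_\omega$ and $c_i(y)\ge c_i(x_i^\omega)$. Then*
$$w_i(x_i^\omega)+\kappa P^\omega(y)\ge w_i(y).$$

*Proof.* If $w_i(y)\le\kappa P^\omega(y)$, the claim follows from (5). Otherwise, by Lemma 4.2, bidder $i$ can order and receive $y$ for a premium below $w_i(y)$. This deviation is feasible, so $v_i(x_i^\omega)\ge v_i(y)$. By (2), $w_i(x_i^\omega)\ge w_i(y)$. ∎

Lemma 4.3 requires a bundle whose cost is at least the bidder's current cost. The bidder's optimal bundle may cost much less. In that case we pad it with the bundle that the same bidder receives under the other outcome of the coin. Let $(x_i^*)$ be an optimal allocation and let $a=1/2-\delta$.

**Lemma 4.4.** *For every bidder $i$ there is an $\omega\in\{0,1\}$ such that*
$$w_i(x_i^\omega)+\kappa aP^\omega(x_i^*)+\frac\kappa2P^\omega(x_i^{1-\omega})\ge a\,w_i(x_i^*).$$

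*Proof.* Let $L=\max\{c_i(x_i^0),c_i(x_i^1)\}$ and $T=a\,c_i(x_i^*)$. Note that $L$ is zero or a power of two. We consider three cases.

*Case 1: $L>0$ and $L\ge2T$.* Choose $\omega$ with $c_i(x_i^{1-\omega})=L$. Then $L\notin G_\omega$ and $L/2\in G_\omega$, so $c_i(x_i^\omega)\le L/2$. Let
$$y=a\,x_i^*+\beta\,x_i^{1-\omega},\qquad\text{where }\beta=\frac12-\frac TL\in\left[0,\frac12\right].$$
Then $c_i(y)=L/2$, and each coordinate of $y$ is at most $a+1/2=1-\delta$. By (1) and (5), $w_i(y)\ge a\,w_i(x_i^*)$. The claim follows from Lemma 4.3.

*Case 2: $L<2T$.* Let $g$ be the power of two in $[T,2T)$, and choose $\omega$ with $g\in G_\omega$. Since $g$ is the largest power of two below $2T$, we have $c_i(x_i^\omega)\le L\le g$. Let $y=u\,x_i^*$, where $u=g/c_i(x_i^*)\in[a,2a)$. Then $c_i(y)=g$, and each coordinate of $y$ is at most $1-\delta$. Lemma 4.3 and (1) give
$$w_i(x_i^\omega)+\kappa uP^\omega(x_i^*)\ge u\,w_i(x_i^*).$$
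The claim follows by multiplying by $a/u\le1$ and using $w_i(x_i^\omega)\ge0$.

*Case 3: $L=T=0$.* Apply Lemma 4.3 and (1) to $y=a\,x_i^*$, with either $\omega$. ∎

We can now finish the proof of Theorem 4.1. The left side in Lemma 4.4 is nonnegative for both values of $\omega$. So we may sum it over both values and over all bidders. Since $(x_i^*)$ and $(x_i^{1-\omega})$ are allocations, (5) gives
$$\sum_iP^\omega(x_i^*)\le W^\omega\qquad\text{and}\qquad\sum_iP^\omega(x_i^{1-\omega})\le W^\omega.$$
Therefore
$$a\cdot\mathrm{OPT}\le\left(1+\kappa a+\frac\kappa2\right)(W^0+W^1)\le2(1+\kappa)\,\mathbb E_\omega[W].$$
Dividing by $a=(1-2\delta)/2$ completes the proof. ∎

## 5 Grid Posted Prices

In this section, each bidder chooses from a menu that its own action does not affect. Existence of equilibria is then immediate.

### 5.1 One bidder

We first show that a factor of $2$ is unavoidable.

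**Theorem 5.1.** *For every $\rho>1/2$, no mechanism is $\rho$-efficient on all instances with one bidder and no budget.*

*Proof.* Fix $\varepsilon\in(0,1)$ and take $m\ge16\varepsilon^{-6}$ queries of user cost $1$. Suppose that a mechanism is $\rho$-efficient on all instances with these costs.

In the first instance, every value is $1+\varepsilon^2/2$. Let $(x,p)$ be the option chosen under coin $\omega$, and let $u=\frac1m\sum_jx_j$. Then $W=u\cdot\mathrm{OPT}$, so $\mathbb E[u]\ge\rho$.

The second instance is random. Each value is independently $2$ with probability $\varepsilon$, and $1-\varepsilon$ otherwise. If $S$ values equal $2$, then $\mathrm{OPT}=S$, and $\mathbb E[S]=\varepsilon m$.

Given $\omega$, the value of $x$ in the second instance has mean $(1+\varepsilon^2)um$ and variance at most $4\varepsilon m$. Let $E$ be the event that this value is at least $(1+\varepsilon^2/2)um$. If $u\ge\varepsilon$, Chebyshev's inequality shows that $E$ fails with probability at most $16/(\varepsilon^5m)\le\varepsilon$. Hence $\mathbb E[u\mathbf 1_E]\ge\rho-2\varepsilon$.

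Let $T$ be the total quantity bought in the second instance, and let $H=(1+\varepsilon)S$. Its welfare satisfies $W\le H-\varepsilon T$, and the bidder's value is $T+W\le T+H$. On the event $E$, the option $(x,p)$ is feasible and has value at least $um$, so $T\ge um-H$. Thus in all cases
$$W\le(1+\varepsilon)H-\varepsilon m\,u\mathbf 1_E.$$
Taking expectations and dividing by $\varepsilon m$ gives $\rho\le(1+\varepsilon)^2-\rho+2\varepsilon$. For small $\varepsilon$, this contradicts $\rho>1/2$. ∎

A grid with a continuous random shift matches this bound. Let $r\approx4.92$ be the solution greater than $1$ of $(1-1/r)/\ln r=1/2$. For $\theta\in[0,1)$, let
$$\Gamma_\theta=\{0\}\cup\{r^{k+\theta}:k\in\mathbb Z\}.$$
A *grid offer* is specified by a supply $z\in[0,1]^Q$ and a linear price function $d$ with nonnegative coefficients. A uniformly random $\theta$ is announced. The bidder may then buy any bundle $x\le z$ with $d(x)\in\Gamma_\theta$, at price $d(x)$. The feasible bundles form a compact set, so a best one exists.

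**Theorem 5.2.** *Let $U(x)=\min\{B,v(x)\}-d(x)$. If the bidder responds to a grid offer with any feasible bundle $x$ of maximum value, then*
$$\mathbb E_\theta[U(x)]\ge\frac12\max_{0\le y\le z}U(y).$$
*In particular, the grid offer with $d=c$ and full supply has PoA at most $2$ for one bidder.*

*Proof.* For $C\in[0,d(z)]$, let
$$f(C)=\max\{U(y):0\le y\le z,\ d(y)=C\}.$$
This function is concave and piecewise linear, and $f(0)\ge0$. So the set where $f\ge0$ is an interval $[0,C_0]$, and $f$ attains its maximum there.

Let $C$ be the largest point of $\Gamma_\theta$ in $[0,C_0]$. Every feasible bundle has price at most $C$, and the bundle that attains $f(C)$ is feasible. By (2) with $d$ in place of $c$, we get $U(x)\ge f(C)$. This proves the theorem if $C_0=0$.

If $C_0>0$, then $C/C_0$ has density $\phi(u)=1/(u\ln r)$ on $(1/r,1]$, and density zero elsewhere. Its mean is $1/2$ by the choice of $r$. Hence $\int_0^1\ell\cdot(\phi-1)\,du=0$ for every affine function $\ell$.

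The function $\phi-1$ is positive on $(1/r,1/\ln r)$ and nonpositive on the rest of $[0,1]$. Let $F(u)=f(uC_0)$, and let $\ell$ agree with $F$ at $1/r$ and $1/\ln r$. By concavity, $F-\ell$ is nonnegative between these points and nonpositive outside them. Thus $\int_0^1(F-\ell)(\phi-1)\,du\ge0$, and
$$\mathbb E[f(C)]=\int_0^1F\phi\,du\ge\int_0^1F\,du\ge\frac12\max F.$$
The last step holds because $F$ is concave and nonnegative. ∎

### 5.2 Dominant strategies

We now assume that there are no budgets. Theorem 5.2 says that a value maximizer facing a grid offer obtains half of the utility of a quasi-linear buyer. This lets us use posted prices.

Let $s_{i,j}=\max\{v_{i,j}-c_{i,j},0\}$ and $s_j=\max_is_{i,j}$, so that $\mathrm{OPT}=\sum_js_j$. Fix any $\varepsilon>0$, and let $\beta=\lceil\log_2\log_2(24m)\rceil$ and $q=1/(2(\beta+2))$. The mechanism runs as follows.

1. Each bidder independently joins the *sample* with probability $1/2$. Otherwise it is *idle* or joins one of the groups $0,\dots,\beta$, each of these having probability $q$. Each bidder gets an independent uniform shift $\theta_i$, and a uniform phase $\tau\in\{0,\dots,\beta\}$ is drawn. All these draws are announced, and the bidders report their values.
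2. Let $h$ be the maximum of $\varepsilon$ and all reported $s_{i,j}$ in the sample. Define the *rungs* $\pi_k=h\cdot2^{k+1-2^\beta}$ for $k=1,\dots,2^\beta-1$.
3. The mechanism simulates phases $t=0,\dots,\beta$. Phase $t$ starts with full supply and posts a premium $p_j^t$ on each query. The bidders of group $t$, in order of index, receive a grid offer for the remaining supply at unit prices $c_{i,j}+p_j^t$. Each takes a best feasible bundle according to its report. Let $f_j^t$ be the fraction of query $j$ sold in the phase.
4. In phase $0$, every premium is $2h$. The later phases run a binary search on each query, starting from $(\mathrm{lo},\mathrm{hi})=(0,2^\beta)$. Phase $t$ posts the rung with index $k=(\mathrm{lo}+\mathrm{hi})/2$. It then sets $\mathrm{lo}=k$ if $f_j^t\ge1/2$, and $\mathrm{hi}=k$ otherwise.
5. Only the purchases and payments of phase $\tau$ are carried out.

**Theorem 5.3.** *For every outcome of the announced draws, reporting true values is a dominant strategy. Under true reports, welfare is always nonnegative. If $\mathrm{OPT}\ge m\varepsilon$, then*
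$$\mathbb E[W]\ge\frac{\mathrm{OPT}}{192(\beta+1)(\beta+2)}.$$

*Proof.* A bidder outside group $\tau$ gets nothing, whatever it reports. A bidder in group $\tau$ faces a menu that does not depend on its report, and a true report selects a best feasible option. This proves the first claim.

Let $W_t$ be the welfare of phase $t$. It is the sum of the premiums collected and of the bidders' utilities, where utility is value minus payment. All these terms are nonnegative, which proves the second claim.

For each query $j$, fix an *owner*, a bidder $i$ with $s_{i,j}=s_j$. Consider the simulation in which the owner of $j$ is idle and all other draws are unchanged. In that simulation, define
$$Z_j=\sum_{t=0}^\beta\Big(p_j^tf_j^t+(s_j-p_j^t)^+(1-f_j^t)\Big).$$

**Lemma 5.4.** *We have $\sum_t\mathbb E[W_t]\ge\frac q2\sum_j\mathbb E[Z_j]$.*

*Proof.* Fix a bidder $i$ and the draws of all other bidders. Let $p^t$ and $f^t$ refer to the simulation in which $i$ is idle, and let $O_i$ be the set of queries that $i$ owns.

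With probability $q$, bidder $i$ is in fact idle. The premiums collected on $O_i$ then total $\sum_t\sum_{j\in O_i}p_j^tf_j^t$.

For each $t$, bidder $i$ is in group $t$ with probability $q$. In that case the simulation is unchanged until its turn. So it faces the premiums $p^t$, and at least $1-f_j^t$ of each query remains. Neither depends on $\theta_i$. By Theorem 5.2, its expected utility is at least
$$\frac12\sum_{j\in O_i}(s_j-p_j^t)^+(1-f_j^t).$$

The lemma follows by adding these contributions and summing over $i$. ∎

Let $H=\max_js_j$, and call query $j$ *heavy* if $s_j\ge H/(2m)$. The other queries contribute at most $H/2\le\mathrm{OPT}/2$ to the optimum. The assumption $\mathrm{OPT}\ge m\varepsilon$ gives $H\ge\varepsilon$.

**Lemma 5.5.** *If query $j$ is heavy, then $\mathbb E[Z_j]\ge s_j/24$.*

*Proof.* Let $i$ be the owner of $j$. Let $g$ be the maximum of $\varepsilon$ and of $s_{k,l}$ over all bidders $k\ne i$ and queries $l$. Then $g\le H\le2ms_j$. When $i$ is idle, we have $h=g$ with probability at least $1/2$. We show that $Z_j\ge s_j/12$ in this event.

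*Case 1: $s_j\ge4g$.* At premium $2g$, no other bidder can afford a nonzero bundle. So $f_j^0=0$, and $Z_j\ge s_j-2g\ge s_j/2$.

*Case 2: $s_j<4g$.* The top rung is $g>s_j/6$. The bottom rung is at most $g/(6m)\le s_j/3$. So some rung $\pi_k$ lies in $(s_j/6,s_j/3]$. The binary search ends with $\mathrm{hi}=\mathrm{lo}+1$, so $k\le\mathrm{lo}$ or $k\ge\mathrm{hi}$.

If $k\le\mathrm{lo}$, some phase sold at least half of the query at a premium of at least $\pi_k$. That phase contributes at least $s_j/12$ to $Z_j$. If $k\ge\mathrm{hi}$, some phase sold less than half at a premium of at most $\pi_k$. That phase contributes at least $s_j/3$. ∎

Combining Lemmas 5.4 and 5.5 gives
$$\mathbb E[W]=\frac1{\beta+1}\sum_t\mathbb E[W_t]\ge\frac1{\beta+1}\cdot\frac q2\cdot\frac1{24}\cdot\frac{\mathrm{OPT}}2=\frac{\mathrm{OPT}}{192(\beta+1)(\beta+2)},$$
which completes the proof of Theorem 5.3. ∎

## 6 Discussion

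Bounded PoA under user costs does not require information about values. It does require a mechanism that links the queries and announces some of its randomness. With both features, the optimal PoA over pure equilibria lies between $2$ and $8$, and it equals $2$ for one bidder.

Several questions remain open. We do not know the optimal constant for many bidders. The grid also makes a bidder's choice set nonconvex, and we do not expect gFPA to have a pure equilibrium on every instance. Theorem 5.3 avoids this issue but loses a factor of $O((\log\log m)^2)$, and a constant factor in dominant strategies would give both guarantees at once.

Finally, our positive results use two features of the model: bidders optimize exactly, and they meet their constraints with a single action. A bidder that could randomize between grid points and average its ROS constraint would undo the grid. It would be interesting to know the best guarantee for such bidders as a function of the margin between values and costs.
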